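\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Id}{\mathbb I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hardy potentials on arbitrary closed sets]{Strong unique continuation for parabolic operators with Hardy type potentials singular on arbitrary closed sets}
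\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any closed subset of space-time and let $d$ be the parabolic distance to $E$. We prove that a solution of the scaling critical inequality
\[
|\operatorname{div}(A(x,t)\nabla u)-u_t|\le \frac{M}{d^2}|u|
\]
which vanishes to infinite order on $E$ is zero on every time slice that meets $E$. There is no restriction on $M$, on the dimension or on the geometry of $E$. The matrix $A$ is Lipschitz in $x$ and $\frac13$-H\"older in $t$. The theorem of Banerjee, Ganguly and Ghosh is the case in which $E$ is the time axis. A small critical drift is also allowed. The drift may be of any size when $E$ is stationary and uniformly far from planes of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential inequality has the strong unique continuation property (sucp) when its nontrivial solutions cannot vanish to infinite order. For elliptic operators this theory was developed in \cite{AKS, Ho, JK, GL}, among many other works. For parabolic operators the expected conclusion is that the solution vanishes on the time slice through the zero, see \cite{Po, Es, EF, AV}. Koch and Tataru \cite{KT} proved this for coefficients that are Lipschitz in space and $\frac13$-H\"older in time, with potentials that are small in scale invariant Lebesgue norms. Recent quantitative results can be found in \cite{ABG}.

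Inverse square potentials of arbitrary size are outside that theory, since they do not become small at small scales. The sucp for $|\Delta u|\le M|x|^{-2}|u|$ is due to Pan \cite{Pa}. Regbaoui \cite{Reg} extended it to Lipschitz coefficients and small drifts of order $|x|^{-1}$. In the parabolic case, Vessella \cite{V} treated subcritical potentials, Banerjee, Garofalo and Manna \cite{BGM} treated $M|x|^{-2}$ for the heat operator, and Banerjee, Ganguly and Ghosh \cite{BGG} did so for coefficients Lipschitz in $x$ and $t$. In these three papers the solution vanishes to infinite order along the time axis. All the critical results concern one pole at rest, and they use the spectral gap of the spheres centered at that pole.

Critical potentials also arise on much less symmetric sets. Examples are the trajectories of moving poles, the collision planes of many-particle systems, rough boundaries, and the singular sets of nonlinear equations, whose geometry is not known in advance. In this paper we establish the sucp for
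\begin{equation}\label{intro}
|\operatorname{div}(A(x,t)\nabla u)-u_t|\le \frac{M}{d(x,t)^2}\,|u|,
\end{equation}
where $M$ is arbitrary and $d$ is the parabolic distance to an \emph{arbitrary} closed set $E$. See Theorem \ref{main}. For $E=\{0\}\times(0,T]$ this gives the result of \cite{BGG}, with the time regularity of $A$ lowered to that of \cite{KT}. We also show that poles may move with no regularity at all (Theorem \ref{moving}).

For critical drifts the geometry of $E$ does matter. A large drift destroys the sucp at a point of $\R^2$, by an example of Alinhac and Baouendi \cite{AB}, and hence on a plane of codimension two in $\R^n$. We prove that drifts of any size are admissible on every stationary set which is uniformly far from such planes. This class contains Cantor sets of arbitrarily small dimension.

As far as we know, these results are new even for the Laplacian. The closest earlier works on non-isolated Hardy singularities assume a regular geometry. Mazzeo \cite{Ma} treats a smooth boundary, in the setting of asymptotically hyperbolic manifolds. Felli, Ferrero and Terracini \cite{FFT} treat cylindrical and many-particle potentials that are homogeneous to leading order. The parabolic Carleman estimates of \cite{BZ, ESV} concern a restricted range of multiples of the inverse square distance to a smooth boundary.

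\medskip

The proof has three steps.

\medskip

\emph{Step 1:} We prove a Carleman estimate centered at one point $e$ (Theorem \ref{carI}). After time is stretched by the large parameter $\la$, its weight is a power of a parabolic norm, and so it is singular at $e$ from every direction. The Gaussian weight and the spectral gap of the Hermite operator come from \cite{Po, Es}. The convexifying factor is of the kind used in \cite{Ho, BGM}. The ellipticity outside a paraboloid, and the localization that produces the exponent $\frac13$, are ideas of \cite{KT}.

\medskip

\emph{Step 2:} To each $e\in E$ we attach a Voronoi type cell, on which the weight centered at $e$ is nearly the largest of all the weights. We absorb the lower order terms on this cell, at the price of errors outside it (Proposition \ref{cell}). The spectral gap alone would do this only for small $M$. The additional point is that the parts of $E$ which make the potential too large also cut off a part of the cell. A propagation estimate then moves the dangerous mass out of the cell.

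\medskip

\emph{Step 3:} We integrate these estimates in $e$ against a doubling measure on $E$. Every compact set carries such a measure, by a theorem of Vol'berg and Konyagin \cite{VK}. The errors of Step 2 then become negligible, and we obtain a Carleman estimate adapted to $E$ (Theorem \ref{carII}).

\medskip

Section \ref{s:p} contains the notation, the statements and three auxiliary lemmas. The proofs are in Section \ref{s:main}.

\section{Preliminaries}\label{s:p}

Points of space-time are written $X=(x,t)$, and $\nabla$ is the gradient in $x$. Distances are measured with $\|X\|=(|x|^2+|t|)^{1/2}$, which satisfies the triangle inequality. Let $\Omega\subset\R^n$ be a connected open set and $Q=\Omega\times(0,T]$. Compact subsets of $Q$ may touch $t=T$. We put $Q_R(X_0)=\{\|X-X_0\|\le R,\ t\le T\}$. As usual, $H^{2,1}$ consists of the functions with $u,\nabla u,\nabla^2u,u_t\in L^2$. Solutions may be complex or vector valued, in which case the linear estimates below are applied to each real component.

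Let $E\subset Q$ be nonempty and relatively closed, with slices $E_t=\{x:(x,t)\in E\}$. Set
\[
d(X)=\min\{1,\dist(X,E)\},\qquad \delta(x,t)=\min\{1,\dist(x,E_t)\}.
\]
Thus $d\le\delta$, and $\delta=1$ when $E_t$ is empty. We consider $\La u=\tr(A\nabla^2u)-u_t$, where $A$ is real and symmetric. We assume that, for some $\Lambda,K\ge1$ and $0<\theta\le\frac23$,
\begin{equation}\label{assump}
\begin{cases}
\Lambda^{-1}\Id\le A\le\Lambda\Id,\qquad |A(X)-A(X')|\le K\|X-X'\|^\theta,\\
|A(X)-A(X')|\le K\big(\delta(X)^{\theta-1}|x-x'|+\delta(X)^{\theta-\frac23}|t-t'|^{\frac13}\big)\quad\text{if }X\notin E.
\end{cases}
\end{equation}
A uniformly elliptic matrix which is Lipschitz in $x$ and $\frac13$-H\"older in $t$ satisfies \eqref{assump} with $\theta=\frac23$, whatever $E$ is. The inequality we study is
\begin{equation}\label{ineq}
|\La u|\le \frac{M}{d^2}|u|+\Big(\frac{M_1}{\delta}+\frac{M}{\delta^{1-\theta}}\Big)|\nabla u|\qquad\text{a.e. in }Q\setminus E .
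\end{equation}
Since $|\nabla A|\le CK\delta^{\theta-1}$, it contains \eqref{intro}, with $M_1=0$. By the interior $L^p$ estimates \cite[Chapter VII]{Li}, solutions in $H^{2,1}_{loc}(Q\setminus E)$ are continuous in $Q\setminus E$.

\begin{dfn}
A function $u$ \emph{vanishes to infinite order on $E$} if, for all compact $Q'\subset Q$ and all $k>0$,
\[
\int_{Q'\cap\{0<d<r\}}|u|^2=O(r^k)\quad\text{as }r\to0 .
\]
\end{dfn}

\begin{dfn}
Let $n\ge2$. A relatively closed set $F\subset\Omega$ is \emph{uniformly nonflat} if there is $a>0$ with the following property. For every $x\in F$, every $0<r<\min\{a,\dist(x,\partial\Omega)\}$ and every $(n-2)$-plane through $x$, some point of $F\cap B_r(x)$ lies at distance at least $ar$ from that plane.
\end{dfn}

Lipschitz hypersurfaces, Ahlfors regular sets of dimension greater than $n-2$, and products of $n-1$ self-similar Cantor sets are uniformly nonflat.

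\subsection*{Statement of the main results}

\begin{thrm}\label{main}
There is $\ve_0=\ve_0(n,\Lambda,\theta)>0$ with the following property. Let $A$ satisfy \eqref{assump}, let $M>0$ be arbitrary, and let $u\in H^{2,1}_{loc}(Q\setminus E)$ solve \eqref{ineq}. Assume one of the following:
\begin{itemize}
\item[(a)] $E$ is arbitrary and $0\le M_1\le\ve_0$;
\item[(b)] $E=F\times(0,T]$ with $F$ uniformly nonflat, and $M_1\ge0$ is arbitrary.
\end{itemize}
If $u$ vanishes to infinite order on $E$, then $u(\cdot,t)\equiv0$ in $\Omega\setminus E_t$ for every $t$ such that $E_t\neq\emptyset$.
\end{thrm}

We deduce this from a lower bound which assumes nothing about $u$ near $E$.

\begin{thrm}\label{order}
Let $A$ satisfy \eqref{assump}, let $u\in H^{2,1}_{loc}(Q\setminus E)$ solve \eqref{ineq}, and assume (a) or (b). Let $X_0=(x_0,t_0)\in E$ and $Q_R(X_0)\subset Q$. There is $r_0=r_0(n,\Lambda,\theta,K,M,R)>0$ such that, if $u(\cdot,t_0)\not\equiv0$ in $B_{r_0}(x_0)\setminus E_{t_0}$, then for some $N<\infty$ and all small $r$,
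\[
\int_{Q_R(X_0)\cap\{0<d<r\}}|u|^2\ge r^N .
\]
\end{thrm}

In the next result the vanishing is assumed only in the space variables.

\begin{thrm}\label{moving}
Let $(F_t)_{0<t\le T}$ be any family of subsets of $\Omega$, and put $\delta_F(x,t)=\min\{1,\dist(x,F_t)\}$. Let $A$ be uniformly elliptic, Lipschitz in $x$ and $\frac13$-H\"older in $t$. Suppose that $u\in C(Q)\cap H^{2,1}_{loc}(Q)$ satisfies
\[
|\La u|\le M(\delta_F^{-2}|u|+|\nabla u|)\quad\text{a.e. in }\{\delta_F>0\},
\]
and that $|u|\le C_k\delta_F^k$ on compact subsets of $Q$ for every $k$. Then $u(\cdot,t)\equiv0$ whenever $F_t\ne\emptyset$.
\end{thrm}

\begin{rmrk}
Time independent solutions give an elliptic theorem. Let $F\subset\Omega$ be nonempty and relatively closed, and let $|\Delta u|\le M\dist(x,F)^{-2}|u|$ in $\Omega\setminus F$. If $u$ vanishes to infinite order on $F$, then $u\equiv0$. Theorem \ref{moving} applies, for instance, to the potential $M|x-\xi(t)|^{-2}$ for every path $\xi$, and to poles that collide, split or disappear.
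\end{rmrk}

\begin{rmrk}
Theorem \ref{main} is sharp in the following respects.

(i) $M$ cannot be replaced by a function that tends to infinity at $E$. If $k(r)\to\infty$ as $r\to0$, with $k\ge1$ and $r|k'|\le1$, then $u=\exp(-\int_{|x|}^1k(r)\,dr/r)$ vanishes to infinite order at $0$ and $|\Delta u|\le Ck^2|x|^{-2}u$.

(ii) Case (b) fails when $F$ is an $(n-2)$-plane, by \cite{AB}.

(iii) Vanishing on a part of $E$ is not enough. The function equal to $e^{-1/x_1}$ for $x_1>0$ and to $0$ otherwise satisfies $|\Delta u|\le C\dist(x,F)^{-2}|u|$ in $B_1\setminus F$, where $F=\{x_1\le0\}\cup\bigcup_j\{x_1=1/j\}$.

(iv) Tychonoff's solution of the heat equation shows that $u$ need not vanish on the slices that miss $E$.
\end{rmrk}

Three auxiliary facts will be needed. The first is the theorem of Vol'berg and Konyagin \cite{VK}. See also \cite[Theorem 3.1]{KRS}, whose proof gives constants depending only on the doubling constant of the metric space.

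\begin{lemma}\label{VK}
Every nonempty compact subset of $(\R^{n+1},\|\cdot\|)$ carries a Borel probability measure $\mu$ such that $\mu(B(e,r'))\le C(r'/r)^\alpha\mu(B(e,r))$ for all points $e$ of the set and all $0<r\le r'$. Here $B(e,r)$ is the closed parabolic ball, and $C,\alpha$ depend only on $n$.
\end{lemma}

The second is the classical Rellich--Morawetz identity, which follows by integration by parts.

\begin{lemma}\label{rellich}
If $v\in C_0^\infty(\R^n)$ and $a,U$ are smooth, all real valued, then
\[
\int(-\Delta v+Uv)(2\nabla a\cdot\nabla v+v\Delta a)=2\int\nabla^2a(\nabla v,\nabla v)-\int\big(\tfrac12\Delta^2a+\nabla a\cdot\nabla U\big)v^2 .
\]
\end{lemma}

The third provides our phase function. We write $Z=(x,s)$ and $\Gamma_a=\{s<0,\ |x|\le a|s|^{1/2}\}$.

\begin{lemma}\label{phase}
There is $\phi\in C^\infty(\R^{n+1}\setminus\{0\})$, radial in $x$, such that $\phi(rx,r^2s)=\phi(x,s)+2\log r$ and
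\[
\phi=\log|s|+\frac{|x|^2}{8|s|}\ \text{ in }\Gamma_8,\qquad \phi_s-|\nabla\phi|^2>0\ \text{ outside }\Gamma_4 .
\]
\end{lemma}

\begin{proof}
We look for $\phi=\log|x|^2+F(z)$ with $z=s/|x|^2$. The inequality becomes $F'>4(1-zF')^2$ for $z>-\frac1{16}$, and this is a convex condition on $F'(z)$. On $(-\frac1{16},0)$ it is satisfied by $F'=\frac1z+\frac1{8z^2}$, which corresponds to the prescribed formula. Near $0$ it is satisfied by $F'=5$, and on $(0,\infty)$ by $F'=\frac1z$. Patch these by a partition of unity, keeping the first for $z\le-\frac1{64}$ and the last for $z\ge1$, and integrate. Near the positive $s$-axis $\phi=\log s+\text{const}$, so $\phi$ is smooth and satisfies the inequality there too.
\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{Carleman estimate I}

Throughout, $\la\in\frac{n+1}4+\frac12\mathbb N$ is large. We use the stretched time $s=\la t$, and for a symmetric matrix $B$ we write
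\[
P_B=\tr(B\nabla^2)-\la\partial_s .
\]
Functions are defined, and integrals are taken, in a half-space $\{s\le S\}$ with $S\ge0$. No constant depends on $S$ or on $\la$. A \emph{test function} is an $H^{2,1}$ function with compact support in $\{s\le S\}\setminus\{0\}$. It need not vanish at $s=S$. By density we may compute as if it were smooth.

Fix a smooth positive function $\vr$ on $\R^{n+1}\setminus\{0\}$, radial in $x$, with $\vr(rx,r^2s)=r\vr(x,s)$ and $\vr=|s|^{1/2}$ in $\Gamma_8$. With $\gamma=\theta/2$, put
\[
\beta=\la\vr^\gamma,\qquad w_0=e^{-2\la\phi},\qquad w=e^{2\beta}w_0,\qquad
\En(u)=\la^2\vr^{-2}|u|^2+|\nabla u|^2+\la^{-2}\vr^2|\nabla^2u|^2 .
\]

\begin{thrm}\label{carI}
Let $u$ be a test function supported in $\{\vr\le R\}$, and let $\omega\ge1$ be a measurable function. Suppose that for $Z,Z'\in\supp u$,
\begin{equation}\label{coef}
|A(Z)-\Id|\le K_1\vr^\theta,\qquad |A(Z)-A(Z')|\le K_1\omega\vr^\theta\Big(\frac{|x-x'|}{\vr}+\Big(\frac{|s-s'|}{\la\vr^2}\Big)^{1/3}\Big),
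\end{equation}
where $\vr$ and $\omega$ are evaluated at $Z$. If $R\le R_*(n,\theta,K_1)$ and $\la\ge\la_*(n,\theta)$, then, with $C=C(n,\theta)$,
\[
\int(1+\beta)w\,\En(u)\le C\int w\vr^2|P_Au|^2+CK_1^2R^\theta\int\omega^2(1+\beta)w\,\En(u).
\]
\end{thrm}

We begin with constant matrices $B$ such that $|B-\Id|\le\frac12$.

\begin{lemma}\label{reg}
Let $u$ be a test function. Let $m>0$ be smooth, with $\vr|\nabla m|\le C'\la m$ and $\vr^2(|\nabla^2m|+\la|m_s|)\le C'\la^2m$ on $\supp u$. Then
\[
\int m^2\En(u)\le C(n,C')\int m^2\big(\la^2\vr^{-2}|u|^2+\la^{-2}\vr^2|P_Bu|^2\big).
\]
\end{lemma}

\begin{proof}
Multiply $P_Bu$ by $-m^2u$ and integrate. The term at $s=S$ has a favorable sign, so
\[
\int m^2B\nabla u\cdot\nabla u\le-\int m^2uP_Bu-2\int mu\,B\nabla m\cdot\nabla u+\la\int mm_su^2 .
\]
This bounds the gradient term. For any test function $g$, expanding the square gives $\|P_Bg\|_2^2\ge\|\tr(B\nabla^2g)\|_2^2\ge\frac14\|\nabla^2g\|_2^2$. The choice $g=\la^{-1}\vr mu$ bounds the remaining term.
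\end{proof}

For a small $c_1=c_1(n,\theta)$ we consider the condition
\begin{equation}\label{small}
\vr\le c_1\quad\text{and}\quad|B-\Id|\le c_1\vr^\gamma\qquad\text{on }\supp u .
\end{equation}

\begin{lemma}\label{out}
If a test function $u$ vanishes in $\Gamma_5$ and \eqref{small} holds, then
\[
\la^2\int w\,\En(u)\le C\int w\vr^2|P_Bu|^2 .
\]
The same is true with $w_0,\Id$ in place of $w,B$, without condition \eqref{small}.
\end{lemma}

\begin{proof}
Write the weight as $e^{-2\Phi}$ and put $v=e^{-\Phi}u$. By Lemma \ref{phase} and homogeneity, $\la\Phi_s-B\nabla\Phi\cdot\nabla\Phi\ge\la^2\vr^{-2}/C$ on $\supp u$ if $c_1$ is small. Integration by parts gives
\[
-\int v\,e^{-\Phi}P_Bu=\int B\nabla v\cdot\nabla v+\int(\la\Phi_s-B\nabla\Phi\cdot\nabla\Phi)v^2+\frac\la2\int_{\{s=S\}}v^2 .
\]
Hence $\la^4\int\vr^{-2}v^2\le C\int e^{-2\Phi}\vr^2|P_Bu|^2$. Now apply Lemma \ref{reg} with $m=e^{-\Phi}$.
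\end{proof}

In $\Gamma_8$ we use the coordinates
\[
\tau=-s,\qquad\sigma=\log\tau,\qquad p=x/\sqrt\tau,\qquad y=\sqrt\la\,p .
\]
Let $u$ be supported in $\Gamma_7$ and put $v(y,\sigma)=\tau^{n/4}w^{1/2}u$. We have $\frac\tau\la P_B=\tr(B\nabla_y^2)+\partial_\sigma-\frac12y\cdot\nabla_y$. Conjugating, we find
\begin{equation}\label{conj}
\tau^{n/4}w^{1/2}\,\frac\tau\la P_Bu=(\partial_\sigma+N_B)v-(H_B-b)v,
\end{equation}
where $b(\sigma)=\la-\frac\gamma2\beta$ and
\[
H_B=-\tr(B\nabla_y^2)+\tfrac1{16}(2\Id-B)y\cdot y,\qquad N_B=\tfrac12(B-\Id)y\cdot\nabla_y+\tfrac14\tr(B-\Id).
\]
The operator $N_B$ is skew-symmetric. The Hermite operator $H=H_\Id$ has spectrum $\{\frac n4+\frac k2:k=0,1,\dots\}$, which is at distance $\frac14$ from $\la$. The integrals $\int w\la^2\vr^{-2}u^2$ and $\int w\vr^2|P_Bu|^2$ are $\la^{2-n/2}$ times the squared $L^2(dy\,d\sigma)$ norms of $v$ and of \eqref{conj}. All this remains true for the weight $w_0$, with $b=\la$.

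\begin{lemma}\label{in}
If a test function $u$ is supported in $\Gamma_7$ and \eqref{small} holds, then
\begin{equation}\label{const}
\int(1+\beta)w\,\En(u)\le C\int w\vr^2|P_Bu|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the right side of \eqref{conj} and let $\mathcal S=H_B-b$. Since $-b'=\frac{\gamma^2}4\beta$,
\[
\|g\|^2\ge\|\mathcal Sv\|^2+\frac{\gamma^2}4\int\beta v^2+\langle[N_B,H_B]v,v\rangle .
\]
The commutator has the form $\tr(B_1\nabla_y^2)+B_2y\cdot y$ with $|B_1|+|B_2|\le C|B-\Id|$. So the last term is at most, in absolute value,
\[
C|B-\Id|\langle H_Bv,v\rangle\le C|B-\Id|\big(\la\|v\|^2+\|\mathcal Sv\|^2\big).
\]
On $\supp v$ we have $\la|B-\Id|\le c_1\beta$. For small $c_1$ it follows that $\|\mathcal Sv\|^2+\int\beta v^2\le C\|g\|^2$.

By the min-max principle, the eigenvalues of $H_B$ lie between $1-|B-\Id|$ and $1+|B-\Id|$ times those of $H$. Consider a value of $\sigma$ with $\beta\le\frac18$ and $v(\cdot,\sigma)\neq0$. Then $|b-\la|\le\frac1{16}$ and $\la|B-\Id|\le c_1/8$, so $b$ is at distance at least $\frac18$ from the spectrum of $H_B$. Hence $\|v(\cdot,\sigma)\|\le8\|\mathcal Sv(\cdot,\sigma)\|$. We conclude that $\int(1+\beta)v^2\le C\|g\|^2$. Lemma \ref{reg} with $m^2=(1+\beta)w$ now gives \eqref{const}, because $1+\beta\le2\la$.
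\end{proof}

Fix smooth cutoffs $\chi_{in},\chi_{out}$ that are invariant under parabolic dilations. The first equals $1$ in $\Gamma_6$ and is supported in $\Gamma_7$. The second vanishes in $\Gamma_5$ and equals $1$ outside $\Gamma_6$. For these, and for any cutoff $\chi$ with scale invariant bounds, $\vr^2|[P_B,\chi]u|^2\le C\En(u)$.

\begin{proof}[Proof of Theorem \ref{carI}]
We first show that \eqref{const} holds for every test function satisfying \eqref{small}. Let $J_1$ and $J_2$ be the parts of its left side over $\Gamma_6$ and over the complement, and let $J_0$ be the integral on its right side. Lemma \ref{in} for $\chi_{in}u$ gives $J_1\le C(J_0+J_2)$. Lemma \ref{out} for $\chi_{out}u$ gives $J_2\le C\la^{-1}(J_0+J_1)$. So $J_1+J_2\le CJ_0$ for large $\la$.

Next we freeze the coefficients. Let $\ell\ge1$ be a large constant and define $r_*$ by $\la r_*^\gamma=\ell^2$. Take a dyadic partition of unity in $\vr$ whose first member $\chi_0$ equals $1$ for $\vr\le2r_*$ and vanishes for $\vr\ge4r_*$. Subdivide each later member by a lattice partition of unity. We obtain $1=\sum_{j\ge0}\chi_j$, with bounded overlap, where for $j\ge1$ the function $\chi_j$ is supported in
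\[
\{r_j\le\vr\le4r_j,\ |x-x_j|\le\kappa_jr_j,\ |s-s_j|\le\kappa_jr_j^2\},\qquad r_j\ge r_*,\quad\kappa_j=\ell(\la r_j^\gamma)^{-1/2}\le1 .
\]
For all $j\ge0$ we have $\vr|\nabla\chi_j|+\vr^2|\partial_s\chi_j|\le C\beta^{1/2}/\ell$ and $\vr^2|\nabla^2\chi_j|\le C\beta/\ell^2$. Discard the indices with $\chi_ju=0$. Let $B_0=\Id$, and for $j\ge1$ let $B_j$ be the value of $A$ at a point of $\supp(\chi_ju)$. If $R_*$ is small, the pair $\chi_ju$, $B_j$ satisfies \eqref{small}. Since $\beta\le\la$,
\begin{equation}\label{e1}
\vr^2|[P_{B_j},\chi_j]u|^2\le C\ell^{-2}\beta\,\En(u).
\end{equation}
For $j\ge1$ we have $\kappa_j\ge\la^{-1/2}$, that is, $(\kappa_j/\la)^{1/3}\le\kappa_j$. As $\la\vr^\theta=\vr^\gamma\beta$, \eqref{coef} gives
\[
\la|A-B_j|\le CK_1\ell\,\omega\vr^\gamma\beta^{1/2}\quad\text{on }\supp(\chi_ju).
\]
This also holds for $j=0$, because then $\beta\le4\ell^2$. Hence
\begin{equation}\label{e2}
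\vr^2|\chi_j\tr((A-B_j)\nabla^2u)|^2\le CK_1^2\ell^2R^\theta\omega^2\beta\,\En(u).
\end{equation}
Apply \eqref{const} to each $\chi_ju$ and sum, using $\En(u)\le C\sum_j\En(\chi_ju)$. The terms \eqref{e1} are absorbed when $\ell=\ell(n,\theta)$ is large. The terms \eqref{e2} give the last integral in the statement.
\end{proof}

\subsection{Non-concentration and propagation}

This subsection concerns only $P_\Id$ and $w_0$. All its estimates are invariant under parabolic dilations and under orthogonal transformations of $x$. For $0<R_1<R_2$ we write
\[
\Sigma=\{1\le\vr\le2\},\qquad G=\Gamma_7\cap\{R_1\le\vr\le R_2\},\qquad\mathcal A(R_1,R_2)=\{R_1/2<\vr<2R_2\}.
\]
Multiplying a test function $u$ by $\chi_{out}$ and by a cutoff in $\vr$, we get from Lemma \ref{out}
\begin{equation}\label{ell}
\int_{\{R_1\le\vr\le R_2\}\setminus\Gamma_6}w_0\En(u)\le\frac C{\la^2}\int_{\mathcal A(R_1,R_2)}w_0\big(\En(u)+\vr^2|P_\Id u|^2\big).
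\end{equation}
The next lemma is a local smoothing estimate of Morawetz type.

\begin{lemma}\label{axis}
If $0<\kappa<1$, $\la\ge\kappa^{-2}$ and $u$ is a test function, then
\[
\int_{\Sigma\cap\Gamma_6\cap\{|x|\le\kappa\}}w_0\la^2\vr^{-2}|u|^2\le C(n)\kappa\int_{\mathcal A(1,2)}w_0\big(\En(u)+\vr^2|P_\Id u|^2\big).
\]
\end{lemma}

\begin{proof}
After a cutoff, $u$ is supported in $\Gamma_7\cap\mathcal A(1,2)$. Let $v=\tau^{n/4}w_0^{1/2}u$ and $\ell=\kappa\sqrt\la\ge1$. The functions $\partial_\sigma v$ and $(H-\la)v$ are orthogonal in $L^2(dy\,d\sigma)$. So by \eqref{conj} it suffices to prove, for each fixed $\sigma$, that
\[
\int_{|y|\le\ell}v^2\le C\kappa Y,\qquad\text{where }Y=\|v\|^2+\|(H-\la)v\|^2 .
\]
We have $\|\nabla v\|^2\le C\la Y$, and $|y|\le7\sqrt\la$ on $\supp v$. Use Lemma \ref{rellich} with $U=|y|^2/16-\la$ and $a=(\ell^2+|y|^2)^{1/2}$. Here $\nabla a$, $\Delta a$ and $\Delta^2a$ are bounded, and $\nabla^2a\ge\ell^2a^{-3}\Id$. This gives
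\[
\int_{|y|\le2\ell}|\nabla v|^2\le C\ell\sqrt\la\,Y=C\kappa\la Y .
\]
Now multiply $(H-\la)v$ by $\chi^2v$, where $\chi$ is a cutoff for $\{|y|\le\ell\}$ supported in $\{|y|\le2\ell\}$. Since $U\le-\la/2$ there, we obtain $\la\int_{|y|\le\ell}v^2\le C\int_{|y|\le2\ell}|\nabla v|^2+CY\le C\kappa\la Y$.
\end{proof}

For the propagation estimate we perturb the phase by a term that stays bounded as $\la\to\infty$, as in the convexification of limiting Carleman weights in \cite{KSU}. Below, $|\nabla_p^2\psi|$ is the operator norm.

\begin{lemma}\label{prop}
Let $\psi(p,\sigma)$ be smooth and let $V\subset G$ be compact. Assume that
\begin{equation}\label{psi}
\psi_{\sigma\sigma}-\tfrac14p\cdot\nabla_p\psi-4|\nabla_p^2\psi|>0\ \text{ on }V,\qquad\psi<0\ \text{ on }V\cap\{\vr=R_1\text{ or }\vr=R_2\}.
\end{equation}
Write $\mathcal A=\mathcal A(R_1,R_2)$. For all $K_2\ge1$ and $\eta>0$ there is $C$ such that, for large $\la$ and all test functions $u$,
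\[
\int_{G\cap\{\psi\ge0\}}w_0\En(u)\le\eta\int_{\mathcal A}w_0\En(u)+C\int_{G\setminus V}w_0\En(u)+C\int_{\mathcal A}w_0\big(\vr^2|P_\Id u|^2-K_2\En(u)\big)_+ .
\]
\end{lemma}

\begin{proof}
For small $\ve>0$, the compact set $V_0=V\cap\Gamma_6\cap\{\psi\ge-\ve\}$ lies in the interior of $G$. Choose a cutoff $\chi$ equal to $1$ near $V_0$ and supported in a small neighborhood of $V_0$ inside $G$. Choose also a smooth function $k(p,\sigma)\ge|\nabla_p^2\psi|$ such that
\[
\psi_{\sigma\sigma}-\tfrac14p\cdot\nabla_p\psi-4k\ge c'>0\quad\text{on }\supp\chi .
\]
Let $q\ge1$ be a constant, $m^2=e^{2q\psi}w_0$ and $v=\tau^{n/4}m\chi u$. By \eqref{conj}, $\tau^{n/4}m\frac\tau\la P_\Id(\chi u)=\mathcal Nv-\mathcal Sv$, where
\[
\mathcal N=\partial_\sigma-2q\nabla_y\psi\cdot\nabla_y-q\Delta_y\psi,\qquad\mathcal S=-\Delta_y+U,\qquad U=\frac{|y|^2}{16}-\la+q\psi_\sigma-q^2|\nabla_y\psi|^2 .
\]
Recall that $\nabla_y=\la^{-1/2}\nabla_p$. Integration by parts in $\sigma$ and Lemma \ref{rellich} give
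\[
-2\langle\mathcal Nv,\mathcal Sv\rangle=q\int\big(\psi_{\sigma\sigma}-\tfrac14p\cdot\nabla_p\psi+O_q(\la^{-1})\big)v^2+\frac{4q}\la\int\nabla_p^2\psi(\nabla_yv,\nabla_yv).
\]
Moreover,
\[
\int k|\nabla_yv|^2=\int kv\,\mathcal Sv-\int kUv^2+\frac12\int v^2\Delta_yk\le\la\int kv^2+C_q\|v\|^2+\|\mathcal Sv\|^2 .
\]
Therefore $\|\mathcal Nv-\mathcal Sv\|^2\ge\frac12c'q\|v\|^2$ once $\la$ is large in terms of $q$. Let $h=(\vr^2|P_\Id u|^2-K_2\En(u))_+$. By Lemma \ref{reg}, for such $\la$,
\[
\int_{V_0}m^2\En(u)\le\frac Cq\int m^2\vr^2|P_\Id(\chi u)|^2\le\frac Cq\int_Gm^2\big(K_2\En(u)+h\big),
\]
with $C$ independent of $q$. For large $q$ we deduce
\[
\int_Gm^2\En(u)\le2\int_{G\setminus V_0}m^2\En(u)+\int_Gm^2h .
\]
The left side controls the integral we want. The set $G\setminus V_0$ is covered by $\{\psi<-\ve\}$, $G\setminus V$ and $G\setminus\Gamma_6$. On the first, $m^2\le e^{-2q\ve}w_0$, and we fix $q$ so large that $2e^{-2q\ve}\le\eta/2$. The second gives a term allowed in the statement. By \eqref{ell}, the third contributes at most $C_q\la^{-2}\int_{\mathcal A}w_0(K_2\En(u)+h)$, which is acceptable for large $\la$.
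\end{proof}

\subsection{Carleman estimate II}

We return to the setting of Theorem \ref{order}, translate $X_0$ to the origin, and pass to the variables $Z=(x,\la t)$. Then $\La$ becomes $P=P_A$. We keep the names $E$, $A$, $d$, $\delta$ for the transported objects, so $d$ is still the distance measured in the original variables. Let $D(Z)=\dist(Z,E)$ be the distance in the new ones. For $\|Z\|<1$,
\begin{equation}\label{dD}
d\le D\le\sqrt\la\,d,\qquad D\le\delta .
\end{equation}
Let $0<c\le\frac12\min\{1,R\}$ be small, depending on $n,\Lambda,\theta,K,M,R$. Put
\[
\zeta(Z)=(c-\|Z\|)_+,\qquad\U=\{0<D<\zeta^2\},
\]
and let $\En_D(u)$ be defined as $\En(u)$, with $D$ in place of $\vr$.

\begin{thrm}\label{carII}
Assume \eqref{assump}, and (a) or (b). There are $C_0=C_0(n,\Lambda,\theta)$ and $C$ such that, for every large $\la$, there is a weight $W$ on $\U$ with the following properties. First,
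\begin{equation}\label{W}
D^\alpha\Big(\frac{\zeta^3}{C_0D}\Big)^{4\la}\le W\le\Big(\frac{C_0\zeta^3}D\Big)^{4\la}.
\end{equation}
Second, if $u\in H^{2,1}$ has compact support in $\U$, $f\ge0$, and
\begin{equation}\label{excess}
|Pu|\le Md^{-2}|u|+(M_1\delta^{-1}+M\delta^{\theta-1})|\nabla u|+f,
\end{equation}
then
\[
\int_\U W\En_D(u)\le C\int_\U WD^2f^2 .
\]
\end{thrm}

We first construct $W$. For $e=(x_e,s_e)\in E$ with $\zeta(e)>0$, set
\[
T_eZ=\big(A(e)^{-1/2}(x-x_e),\,s-s_e\big),\qquad\vf_e=(\phi-\vr^\gamma)\circ T_e-6\log\zeta(e),\qquad w_e=e^{-2\la\vf_e}.
\]
Thus $w_e$ is a constant multiple of $w\circ T_e$. For $Z\in\U$ let
\[
E(Z)=\{e\in E:\|Z-e\|\le\zeta(Z)/2\},\qquad\vf(Z)=\min_{e\in E(Z)}\vf_e(Z),\qquad\omega_e(Z)=\frac{\|Z-e\|}{D(Z)} .
\]
The set $E(Z)$ is compact and contains the points of $E$ nearest to $Z$. The cell of $e$ is
\[
\V_e=\{Z\in\U_e:\vf_e(Z)\le\vf(Z)+\la^{-1/2}\},\qquad\text{where }\U_e=\{Z\in\U:e\in E(Z)\}.
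\]
For $e\in E(Z)$ we have $\frac12\le\zeta(e)/\zeta(Z)\le\frac32$. So, by homogeneity,
\begin{equation}\label{size}
\Big|\vf_e(Z)-2\log\frac{\|Z-e\|}{\zeta(Z)^3}\Big|\le C,\qquad\Big|\vf(Z)-2\log\frac{D(Z)}{\zeta(Z)^3}\Big|\le C,
\end{equation}
with $C=C(n,\Lambda,\theta)$. In particular, for some $C_*=C_*(n,\Lambda,\theta)$,
\begin{equation}\label{near}
\omega_e\le C_*\quad\text{and}\quad\|Z-e\|\le C_*\zeta(Z)^2\qquad\text{on }\V_e .
\end{equation}
We take $c\le1/(12C_*)$. Let $\mu$ be the measure of Lemma \ref{VK} on $E\cap\{\|e\|\le c\}$, and define
\[
W(Z)=\int_{\{e\,:\,Z\in\V_e\}}w_e(Z)\,d\mu(e).
\]

\begin{lemma}\label{avg}
For large $\la$ the bounds \eqref{W} hold, and for every $Z\in\U$,
\[
\int_{\{e\,:\,Z\in\U_e\setminus\V_e\}}\omega_e(Z)^4w_e(Z)\,d\mu(e)\le\la^{-2}W(Z).
\]
\end{lemma}

\begin{proof}
Let $e_*\in E(Z)$ realize $\vf(Z)$, and put $\ve=\la^{-1/\theta}$. Let $e\in E$ satisfy $\|e-e_*\|\le\ve D$. Then $e\in E(Z)$ by \eqref{near}. By homogeneity and the H\"older continuity of $A$, we have $|\vf_e(Z)-\vf_{e_*}(Z)|\le C\ve^\theta=C/\la$. Hence $Z\in\V_e$, and
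\begin{equation}\label{Wlow}
e^{-2\la\vf}\ge W\ge C^{-1}e^{-2\la\vf}\mu(B(e_*,\ve D))\ge C^{-1}\la^{-\alpha/\theta}e^{-2\la\vf}\mu(B(e_*,D)).
\end{equation}
Since $\mu(B(e_*,D))\ge D^\alpha/C$, \eqref{W} follows from \eqref{size}.

If $Z\in\U_e\setminus\V_e$, then $\vf_e-\vf\ge\la^{-1/2}$. By \eqref{size}, also $\vf_e-\vf\ge2\log\omega_e-C$. So for large $\la$,
\[
\omega_e^4w_e\le Ce^{-\sqrt\la}\,e^{-2\la\vf}\omega_e^{-\alpha-1}.
\]
Summing over the sets $\{2^j\le\omega_e<2^{j+1}\}$ and using Lemma \ref{VK}, we get $\int\omega_e^{-\alpha-1}d\mu\le C\mu(B(e_*,D))$. The claim follows by comparison with \eqref{Wlow}.
\end{proof}

\begin{prop}\label{cell}
Let $u,f$ be as in Theorem \ref{carII}. For large $\la$, and uniformly in $e$,
\[
\int_{\V_e}w_e\En_D(u)\le C\Rr,\qquad\text{where }\ \Rr=\int_{\V_e}w_eD^2f^2+\la\int_{\U_e\setminus\V_e}\omega_e^4w_e\big(\En_D(u)+D^2f^2\big).
\]
\end{prop}

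\begin{proof}
Let $g=\chi_eu$, where $\chi_e$ is a standard cutoff equal to $1$ on $B(e,\zeta(e)/6)$ and supported in $B(e,\zeta(e)/3)$. Then $g$ is supported in $\U_e$, and $g=u$ on $\V_e$. We work in the coordinates $T_eZ$, so that $e=0$, and we drop the constant factor in $w_e$. By \eqref{assump} and \eqref{dD}, the transformed matrix, still called $A$, satisfies \eqref{coef} with $\omega=\omega_e$ and $K_1=CK$. By \eqref{dD} and \eqref{excess},
\begin{equation}\label{crude}
\En(g)+\vr^2|Pg|^2\le C\omega_e^2\big(\En_D(u)+D^2f^2\big)\quad\text{in }\U_e .
\end{equation}
On $\V_e$ the functions $\vr$ and $D$ are comparable. It therefore suffices to bound
\[
I=\int_{\V_e}(1+\beta)w\,\En(g).
\]

\medskip
\noindent\emph{\underline{Reduction to an exceptional set.}} Apply Theorem \ref{carI} to $g$. Use \eqref{crude} outside $\V_e$, and use \eqref{excess} and \eqref{near} on $\V_e$. With $C_1=C_1(n,\Lambda,\theta)$, we get
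\[
I\le C\Rr+C_1(K^2+M^2)c^\theta I+C_1\int_{\V_e}w\Big(M_1^2|\nabla g|^2+M^2\Big(\frac{D^2}{\la d^2}\Big)^2\la^2\vr^{-2}|g|^2\Big).
\]
Choose $c$ so that the second term is at most $I/8$. Put $\ve_0=(8C_1)^{-1/2}$ and $L=1+8C_1(M^2+M_1^2)$. Recall that $D^2\le\la d^2$. The part of the last integral where $\beta\ge L$ can be absorbed. In case (a) we can also absorb the whole gradient term, and the zero order term where $\la d^2\ge LD^2$. Thus $I\le C(\Rr+J)$, where
\begin{align*}
J&=\int_{\mathcal B}w\la^2\vr^{-2}|g|^2,&\mathcal B&=\V_e\cap\{\beta<L,\ \la d^2<LD^2\}&&\text{in case (a)},\\
J&=\int_{\mathcal B}w\,\En(g),&\mathcal B&=\V_e\cap\{\beta<L\}&&\text{in case (b)}.
\end{align*}
It remains to show that, for every $\eta_0>0$ and all large $\la$,
\begin{equation}\label{goal}
J\le\eta_0I+C_{\eta_0}\Rr .
\end{equation}

\medskip
\noindent\emph{\underline{Estimates on one shell.}} Cover $\mathcal B$ by the shells $\{r\le\vr\le2r\}$ with $r$ dyadic and $\la r^\gamma<L$. Fix one shell. We describe points and sets in the dilated coordinates in which this shell is $\Sigma$, while $\beta$ keeps its original values. Let $R_1\le1$ and $R_2\ge2$ be constants independent of $\la,r,e$. Denote by $I[R_1,R_2]$ and $\Rr[R_1,R_2]$ the parts of $I$ and $\Rr$ over $\mathcal A(R_1,R_2)$.

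On that set $\beta\le2LR_2$, so $w$ and $w_0$ are comparable, with constants depending only on $L$ and $R_2$. Also $\la|A-\Id|\le K_1\beta^2/\la\le1$ there for large $\la$. Hence \eqref{crude} holds there with $P_\Id$ in place of $P$. In particular $\vr^2|P_\Id g|^2\le K_2\En(g)+CD^2f^2$ on the part in $\V_e$, with $K_2$ independent of $R_1,R_2$. From \eqref{ell} and Lemma \ref{axis} we obtain, for $0<\kappa<\frac14$ and large $\la$,
\begin{align}
\int_{\Sigma\setminus\Gamma_6}w\,\En(g)&\le C\la^{-2}\big(I[1,2]+\Rr[1,2]\big),\label{s1}\\
\int_{\Sigma\cap\Gamma_6\cap\{|x|\le4\kappa\}}w\la^2\vr^{-2}|g|^2&\le C\kappa\big(I[1,2]+\Rr[1,2]\big),\label{s2}
\end{align}
with $C$ independent of $\kappa$. Suppose that $\psi$ and $V$ satisfy \eqref{psi} and that $\V_e\cap G\subset V$. Then Lemma \ref{prop} gives, for every $\eta>0$ and large $\la$,
\begin{equation}\label{s3}
\int_{G\cap\{\psi\ge0\}}w\,\En(g)\le\eta I[R_1,R_2]+C_\eta\Rr[R_1,R_2].
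\end{equation}

\medskip
\noindent\emph{\underline{The shape of the cell.}} Let $Z=(x,-\tau)\in\V_e\cap G$. Let $e'=(x',s')\in E$ satisfy $\|e'\|\le c_2\sqrt\tau$, where $c_2=c_2(\Lambda)$ is small. We claim that for large $\la$,
\begin{equation}\label{vor}
2x\cdot x'+s'(|p|^2-8)\le|x'|^2+8s'^2/\tau+32\tau\la^{-1/2}.
\end{equation}
Indeed, before normalization and dilation we have $\|e'-e\|\le\ell:=\|Z-e\|$. By \eqref{near}, $e'\in E(Z)$ and $|\log\zeta(e')-\log\zeta(e)|\le C\ell^{1/2}$. Moreover $|A(e')-A(e)|\le K\ell^\theta$, and $\ell^\gamma\le C\beta/\la\le CLR_2/\la$. So in the present coordinates, the inequality $\vf_{e'}(Z)\ge\vf_e(Z)-\la^{-1/2}$ implies
\[
\phi(Z-e')-\phi(Z)\ge-2\la^{-1/2}.
\]
Both $Z$ and $Z-e'$ lie in $\Gamma_8$. The formula for $\phi$ and the bound $\log(1+z)\le z$ give
\[
8(\tau+s')\big(\phi(Z-e')-\phi(Z)\big)\le8s'+8s'^2/\tau-s'|p|^2-2x\cdot x'+|x'|^2 .
\]
Since $\tau+s'\le2\tau$, this proves \eqref{vor}.

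\medskip
\noindent\emph{\underline{Case (a).}} Cover $\{|x|\le12\}$ by at most $C\kappa^{-n}$ sets of diameter at most $\kappa$. This divides $\mathcal B\cap\Sigma\cap\Gamma_6\cap\{|x|>4\kappa\}$ into pieces. Take a point $(x,s)$ in a nonempty piece. Since $\la d^2<LD^2$ at this point, there is $e'=(x',s')\in E$ with $\la|x-x'|^2+|s-s'|\le CL$. For large $\la$ we have $|x-x'|\le\kappa$. Hence $3\kappa\le|x'|\le13$ and $|s'|\le CL$. With $\nu=x'/|x'|$, the whole piece lies in $\{x\cdot\nu\ge\kappa\}$.

There is $h=h(n,\Lambda,L,\kappa)$ such that, for any fixed $R_1,R_2$ and all large $\la$,
\[
\V_e\cap G\subset V:=G\cap\{x\cdot\nu\le h\}.
\]
To see this, note that a point of $G$ with $x\cdot\nu>h$ has $\sqrt\tau\ge h/7$. If it belongs to $\V_e$ and $h$ is large, then \eqref{vor} applies and gives $6\kappa h\le CL+32R_2^2\la^{-1/2}$. This is false when $h$ is large and $\la\ge R_2^4$.

Now let
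\[
\psi=x\cdot\nu-\frac\kappa2-\ve\sigma+\ve'\sigma^2,\qquad\text{where }x=e^{\sigma/2}p .
\]
The expression in the first condition of \eqref{psi} equals $2\ve'$. We choose the constants in this order:
\begin{itemize}
\item $R_1=\kappa/56$, so that $|x|\le\kappa/8$ on $G\cap\{\vr=R_1\}$;
\item $\ve>0$ such that $\ve|\sigma|\le\kappa/8$ for $R_1\le\vr\le2$;
\item $R_2>2$ such that $2\ve\log R_2\ge h$;
\item $\ve'>0$ such that $\ve'\sigma^2\le\kappa/8$ on $G$.
\end{itemize}
Then \eqref{psi} holds, and $\psi>0$ on our piece. So \eqref{s3} bounds the contribution of the piece to $J$. Its constants do not depend on $\nu$, by rotation invariance.

Add \eqref{s1}, \eqref{s2} and \eqref{s3} over all pieces and all shells. Each point lies in at most $C\log(R_2/R_1)$ of the dilates of $\mathcal A(R_1,R_2)$, and in a bounded number of the dilates of $\mathcal A(1,2)$. Therefore
\[
J\le C\big(\la^{-2}+\kappa+\eta\kappa^{-n}\log(R_2/R_1)\big)I+C_{\kappa,\eta}\Rr .
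\]
Choosing $\kappa$, then $\eta$, then $\la$, we obtain \eqref{goal}.

\medskip
\noindent\emph{\underline{Case (b).}} We take $R_1=1/R_2$, and a constant $0<r'\le c_2/R_2$, both to be chosen. Note that $r\to0$ as $\la\to\infty$. So uniform nonflatness lets us choose successively points $(r'\xi_i,0)\in E$, $1\le i\le n-1$, such that $|\xi_i|\le1$ and $\xi_i$ is at distance at least $a_1$ from the span of its predecessors. Here $a_1>0$ depends only on $a$ and $\Lambda$.

Let $\nu'$ be a unit normal to the span of the $\xi_i$, and let $p'$ be the projection of $p$ onto this span. Put $\xi=\sum\xi_i$ and $\nu=\xi/|\xi|$. Then $a_1\le|\xi|\le n$, and $\sum|p\cdot\xi_i|\ge na_2|p'|$ for some $a_2=a_2(n,a_1)>0$.

Apply \eqref{vor} to these points, and to the point $(0,-r'^2)$, which lies in $E$ because $E$ is stationary. For large $\la$ we find that on $\V_e\cap G$,
\[
p\cdot\xi_i\le r'R_2\quad(1\le i\le n-1),\qquad|p|\ge2 .
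\]
The first inequalities give $p\cdot\xi\le-\sum|p\cdot\xi_i|+2nr'R_2$. Hence, for a given $\ve>0$,
\[
\V_e\cap G\subset V:=G\cap\{|p|\ge2,\ p\cdot\nu\le-a_2|p'|+\ve/2\},\qquad\text{provided }r'\le\frac{\ve a_1}{4nR_2}.
\]
Fix $\Theta\in C^\infty(\R)$ with $\Theta(z)=|z|$ for $|z|\ge1$, and let
\[
\psi=20+p\cdot\nu-\ve\,\Theta(p\cdot\nu')-\ve\sigma^2/32 .
\]
We check the first condition of \eqref{psi} on $V$. Where $|p\cdot\nu'|\ge1$, the Hessian in $p$ vanishes, and the expression is at least $-\frac\ve{16}-\frac\ve8+\frac\ve4>0$. Where $|p\cdot\nu'|<1$, we have $|p'|\ge1$, and the expression is at least $\frac{a_2}4-C\ve$. Fix $\ve$ so small that this is positive and that $\psi>0$ on $\Sigma\cap\Gamma_7$. Then fix $R_2$ so large that $\psi<0$ on $G\cap\{\vr=R_2^{\pm1}\}$. Finally fix $r'$.

Up to an orthogonal transformation, the pair $(\psi,V)$ does not depend on $e$ or on the shell. Summing \eqref{s1} and \eqref{s3} over the shells gives $J\le C(\la^{-2}+\eta\log R_2)I+C_\eta\Rr$, and \eqref{goal} follows.
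\end{proof}

\begin{proof}[Proof of Theorem \ref{carII}]
Integrate the estimate of Proposition \ref{cell} with respect to $\mu$. By Tonelli's theorem and Lemma \ref{avg},
\[
\int W\En_D(u)\le C\int WD^2f^2+\frac C\la\int W\big(\En_D(u)+D^2f^2\big).
\]
The left side is finite, because $u$ has compact support in $\U$. The result follows for large $\la$.
\end{proof}

\subsection{Finite order of vanishing}

\begin{proof}[Proof of Theorem \ref{order}]
We keep the notation of the previous subsection, and take $c\le1/(8C_0)$. We may assume that $u\in L^2(Q_R(0)\setminus E)$, since otherwise the integral in the statement is infinite for every $r$.

For small $r$, let $\chi$ be a cutoff with values in $[0,1]$, equal to $1$ near $\{2r\le D\le\zeta^2/4\}$ and supported in $\{r\le D\le\zeta^2/2\}$. We may arrange that $D|\nabla\chi|+D^2(|\nabla^2\chi|+|\chi_s|)\le C$, by summing those members of a fine Whitney partition of unity for the complement of $E$ whose supports meet the first set. Then $\chi u$ satisfies \eqref{excess}, with $f=C(\la D^{-2}|u|+D^{-1}|\nabla u|)$ on
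\[
G_1=\U\cap\{r\le D\le2r\}\qquad\text{and}\qquad G_2=\U\cap\{\zeta^2/4\le D\le\zeta^2/2\},
\]
and with $f=0$ elsewhere. By \eqref{W}, $WD^{-2}\le r^{-4\la-2}$ on $G_1$ and $WD^{-2}\le C\,16^{-\la}$ on $G_2$.

For $Z\in\U$ and $D=D(Z)$ we have
\[
D^2\int_{B(Z,D/4)}|\nabla u|^2\le C\la\int_{B(Z,D/2)}|u|^2 .
\]
This follows from the interior estimates in the original variables, on cylinders of radius $D/(100\sqrt\la)$. By \eqref{dD}, the coefficients in \eqref{ineq} obey scale invariant bounds on such cylinders. We cover $G_1$ and $G_2$ by these balls with bounded overlap, and recall that $dZ=\la\,dX$ and $d\le D$. Theorem \ref{carII} then gives
\begin{equation}\label{three}
\int W|\chi u|^2dZ\le C\la^3\Big(16^{-\la}\int_{Q_R(0)\setminus E}|u|^2dX+r^{-4\la-2}\int_{Q_R(0)\cap\{0<d<4r\}}|u|^2dX\Big).
\end{equation}

Put $r_0=\min\{c^2/32,\ c^3/(16C_0)\}$. Suppose that $X_1=(x_1,0)\notin E$, $|x_1|<r_0$ and $u(X_1)\ne0$. Choose $0<\eta<d(X_1)/2$ such that $|u|\ge\eta$ in $Q_\eta(X_1)$. On the set $\{\|Z-X_1\|\le\eta,\ s\le0\}$ we have $|u|\ge\eta$, $\eta\le D\le2r_0$ and $\zeta\ge c/2$. So $W\ge\eta^\alpha$ on this set, and $\chi=1$ there if $2r\le\eta$. The left side of \eqref{three} is therefore at least a positive constant independent of $\la$ and $r$. Fix $\la$ so large that the first term on the right is less than half of this constant. The theorem follows, with $N=4\la+3$.
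\end{proof}

To move along a time slice, we need to pass from vanishing in space to vanishing in space-time. For bounded lower order coefficients this is due to Alessandrini and Vessella \cite{AV}. We need the following variant.

\begin{lemma}\label{flat}
Let $A$ satisfy the first line of \eqref{assump}, and let $u\in H^{2,1}$ be continuous in $Q_R(X_0)$. Suppose that, for all $0<\eta<1$ and all $k$,
\[
|\La u|\le C_\eta|u|^{1-\eta}+M|\nabla u|,\qquad|u(x,t_0)|\le C_k|x-x_0|^k .
\]
Then $|u(X)|\le C_k'\|X-X_0\|^k$ for all $k$. The constants $C_k'$ depend only on $k,n,R,\sup|u|$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Let $X_0=0$, $\mathcal C_r=(B_r\times(-r^2,r^2))\cap\{t\le T\}$ and $Y(r)=\sup_{\mathcal C_r}|u|$. Assume that $Y(r)=O(r^m)$, which is true for $m=0$. It suffices to show that then $Y(r)=O(r^{m+\theta/2})$.

Choose $\eta$ with $m\eta\le1$. By the interior $L^p$ estimates, the $L^{n+2}$ average of $r|\nabla u|+r^2|\nabla^2u|$ over $\mathcal C_r$ is $O(r^m)$. Let $\La_0$ be the operator $\La$ frozen at $0$. The same average of $\La_0u$ is then $O(r^{m-2+\theta})$. Subtracting a heat potential, we can write $u=h+O(r^{m+\theta})$ in $\mathcal C_r$, with $\La_0h=0$.

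Let $k>m+1$ be an integer, and let $\Pi$ be the Taylor polynomial of $h$ at $0$ of parabolic degree less than $k$. Then $\La_0\Pi=0$, and $|h-\Pi|\le C\ve^kr^m$ in $\mathcal C_{\ve r}$ for $\ve\le\frac12$. Such polynomials form a finite dimensional space and are determined by their values at $t=0$. By scaling and the hypothesis on $u(\cdot,0)$,
\[
\sup_{\mathcal C_{\ve r}}|\Pi|\le C\sup_{B_{\ve r}}|\Pi(\cdot,0)|\le C(\ve^kr^m+r^{m+\theta}).
\]
With $\ve=r^{\theta/k}$ we obtain $Y(r^{1+\theta/k})=O(r^{m+\theta})$. For large $k$ this gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_{t_0}\neq\emptyset$, and let $O$ be the interior of $E_{t_0}\cup\{x\in\Omega\setminus E_{t_0}:u(x,t_0)=0\}$. By Theorem \ref{order}, $E_{t_0}\subset O$, so $O$ is nonempty. Since $\Omega$ is connected, it suffices to show that $O$ has no boundary point $x_1\in\Omega$.

Such a point would satisfy $(x_1,t_0)\notin E$. In a small cylinder $B_\rho(x_1)\times(t_0-\rho^2,t_0]$, the matrix $A$ is Lipschitz in $x$ and $\frac13$-H\"older in $t$, and $|\La u|\le M'(|u|+|\nabla u|)$. Let $x_2\in O$ be close to $x_1$. By Lemma \ref{flat}, $u$ vanishes to infinite order at $(x_2,t_0)$. Apply Theorem \ref{order} in this cylinder, with singular set $\{(x_2,t_0)\}$ and $M_1=0$. It shows that $u(\cdot,t_0)=0$ in a ball around $x_2$ whose radius does not depend on $x_2$. Hence $x_1\in O$, a contradiction.
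\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
We have $u=0$ on $\{\delta_F=0\}$, and $\La u=0$ a.e.\ on $\{u=0\}$. Elsewhere, $\delta_F^{-2}|u|\le C_k^{2/k}|u|^{1-2/k}$ for every $k$. So Lemma \ref{flat} applies at each point of $\{(x,t):x\in F_t\}$, with locally uniform constants. Let $E$ be the closure of this set in $Q$. Then $|u|\le C_k'd^k$ on compact subsets of $Q$, for every $k$. In particular $u=0$ on $E$, and $u$ vanishes to infinite order on $E$. Since $d\le\delta_F$, the inequality \eqref{ineq} holds with $M_1=0$. Theorem \ref{main} gives the conclusion.
\end{proof}

\end{document}
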